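# A short proof of the Lim–Qin congruence for non-commutative characteristic elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim and Qin proved that, at an Eisenstein prime, the non-commutative characteristic element of the Selmer group of a tensor product of modular forms factors modulo $p$. We give a shorter proof of their theorem and its corollary. It rests on two properties of a single $\delta$-functor on Galois modules over $\mathbb Q$: its Euler characteristic vanishes on finite modules, and its top term vanishes on divisible modules.

## 1. Introduction

**Previous results.** Greenberg and Vatsal [GV] compared the Iwasawa invariants of congruent Galois representations through residual Selmer groups. Jha, Shekhar and Vangala [JSV] treated a Rankin–Selberg product $f\otimes h$ with $h$ residually reducible. Under further hypotheses, they showed that the characteristic ideal of its imprimitive cyclotomic Selmer group factors modulo $p$. Lim and Qin [LQ, Theorem 4.1 and Corollary 4.2, summarised as Theorem 1.1] proved such a factorisation in a localised $K_1$-group, over $p$-adic Lie extensions and for any number of forms. Theirs is the only proof of that result known to me.

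Their proof compares four Selmer groups and invokes a control argument of Coates and Sujatha. It proves a vanishing and surjectivity theorem twice, residually and integrally. This uses the Poitou–Tate sequence for Iwasawa cohomology, corank formulas over the non-commutative Iwasawa algebra, Jannsen's spectral sequence and a pseudo-nullity theorem of Venjakob. The proof then shows that the dual Selmer groups have no $p$-torsion, and follows kernels and cokernels through several diagrams.

**What is new.** We give a proof that needs no Iwasawa cohomology, non-commutative corank formulas, Iwasawa adjoints or pseudo-nullity. It also does not need the absence of $p$-torsion in the dual Selmer groups. Tate's Euler characteristic formulas and duality are used once, over $\mathbb Q$ itself (Lemma 3). The one vanishing statement required follows by dividing by an annihilator (Proposition 4). The congruence, with all its local factors, is then the additivity of an Euler characteristic.

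The argument is uniform in the dimension of the Lie group, whereas the proof of [LQ, Proposition 3.5] uses that the dimension is at least two. In place of that condition we use the irreducibility, in characteristic zero, of the Galois representation of a newform.

**Credit.** Selmer complexes are due to Nekovář [N]; see [FK] for the non-commutative setting. The use of divisibility of Galois cohomology by elements of an Iwasawa algebra follows Greenberg [G1, G2]. The first part of Lemma 1(b) is [LQ, Proposition 2.7] (see also [W, §6]), and the second is due to Howson [H]. We reprove both. No result of [LQ] is used.

## 2. Statement

### Fields and modules

Let $p$ be an odd prime. Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$, with uniformiser $\varpi$ and residue field $k$. Let $S\ni p$ be a finite set of primes, and $\mathcal G$ the Galois group of the maximal extension of $\mathbb Q$ unramified outside $S\cup\{\infty\}$. Write $\mathcal G(K)$ for the subgroup fixing a subfield $K$. For $\ell\in S$, an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$ gives a map $\mathcal G_\ell=\operatorname{Gal}(\overline{\mathbb Q}_\ell/\mathbb Q_\ell)\to\mathcal G$.

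Let $F_\infty/\mathbb Q$ be a $p$-adic Lie extension, unramified outside $S\cup\{\infty\}$ and containing the cyclotomic $\mathbb Z_p$-extension $\mathbb Q_{\rm cyc}$. Put
$$G=\operatorname{Gal}(F_\infty/\mathbb Q),\qquad H=\operatorname{Gal}(F_\infty/\mathbb Q_{\rm cyc}),\qquad \Lambda=\mathcal O[[G]].$$
As in [LQ], assume that $G$ has no element of order $p$. Let $G_\ell=\operatorname{Gal}(F_{\infty,\ell}/\mathbb Q_\ell)$ be the image of $\mathcal G_\ell$ in $G$. Its image in $G/H\cong\mathbb Z_p$ is open. Put
$$S_1=\{\ell\in S:\ \ell\ne p,\ \dim G_\ell=1\}.$$

Fix a free $\mathcal O$-module $T$ of rank two with continuous $\mathcal G$-action, and a $\mathcal G_p$-stable direct summand $T^+$ of rank one. Assume:

**(T)** Complex conjugation has determinant $-1$ on $T$, and $T^+$ is not $\mathcal G$-stable.

A *Galois module* is a discrete torsion $\mathcal O$-module $N$ with continuous $\mathcal O$-linear $\mathcal G$-action. For such an $N$ we write
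$$\bar N=N[\varpi],\qquad B=T\otimes_{\mathcal O}N,\qquad B_p^-=(T/T^+)\otimes_{\mathcal O}N,\qquad B_\ell^-=B\quad(\ell\ne p).$$
Fix Galois modules $N_0,N_1,N_2$, cofree of finite corank over $\mathcal O$, with an exact sequence
$$0\to\bar N_1\to\bar N_0\to\bar N_2\to0,\tag{1}$$
and put $B_i=T\otimes N_i$.

**The case of [LQ].** Let $f_1,\dots,f_t,h$ be $p$-ordinary newforms of weight at least two, with Galois-stable lattices $T_{f_1},\dots,T_{f_t},T_h$. Suppose that $T_h/\varpi$ is an extension of a character $\bar\xi_2$ by a character $\bar\xi_1$. Let $\xi_i$ be a lift of $\bar\xi_i$ to a character of $\mathcal G$, such as the Teichmüller lift. Take $T=T_{f_1}$, with $T^+$ its ordinary line, and put
$$N'=T_{f_2}\otimes\cdots\otimes T_{f_t}\otimes(\mathcal O[1/p]/\mathcal O),\qquad N_0=N'\otimes T_h,\qquad N_i=N'(\xi_i)\quad(i=1,2).$$
Then (1) holds. Condition (T) holds because $T_{f_1}[1/p]$ is odd and irreducible [Ri, §2]. The modules $B_0,B_1,B_2$ are those denoted $A_{\underline f\otimes h}$, $A_{\underline f(\xi_1)}$, $A_{\underline f(\xi_2)}$ in [LQ].

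### Selmer groups

For $\mathbb Q_{\rm cyc}\subset K\subset F_\infty$, put
$$\operatorname{Sel}_{\rm str}(B/K)=\ker\Big(H^1(\mathcal G(K),B)\to\prod_{\ell\in S}\prod_{w\mid\ell}H^1(K_w,B_\ell^-)\Big).$$
Define $\operatorname{Sel}_{\rm Gr}(B/K)$ in the same way, with $K_w^{\rm ur}$ in place of $K_w$. For $w\nmid p$, the extension $K_w^{\rm ur}/K_w$ has degree prime to $p$, so unramified classes at $w$ are trivial. These groups are therefore the direct limits over number fields used in [LQ].

Let $U=\operatorname{Gal}(F_{\infty,p}^{\rm ur}/F_{\infty,p})$, a procyclic group. Define
$$P_\ell^j(B)=\operatorname{Coind}_{G_\ell}^GH^j(F_{\infty,\ell},B_\ell^-),\qquad W(B)=\operatorname{Coind}_{G_p}^GH^1\big(U,B_p^-(F_{\infty,p}^{\rm ur})\big)\subset P_p^1(B).$$

### Characteristic elements

Call a discrete $\Lambda$-module $D$ *small* if its Pontryagin dual $D^\vee$ is finitely generated over $\mathcal O[[H]]$. This ring is noetherian, so small modules are closed under subquotients and extensions. If a discrete $G_\ell$-module $Z$ is cofinitely generated over $\mathcal O$, then $\operatorname{Coind}_{G_\ell}^GZ$ is small, because $G_\ell H$ has finite index in $G$.

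Let $\Sigma$ be the Ore set of those $s\in\Lambda$ for which $\Lambda/\Lambda s$ is finitely generated over $\mathcal O[[H]]$ [CFKSV, §2], and put $A=\Lambda_\Sigma$. By Nakayama's lemma, $\Sigma$ is the preimage of the analogous set $\bar\Sigma\subset k[[G]]$. Hence $A/\varpi=k[[G]]_{\bar\Sigma}$. Let $\pi_1:K_1(A)\to K_1(A/\varpi)$ be the natural map.

Both $A$ and $A/\varpi$ are noetherian of finite global dimension. For such a ring, $K_1$ has the following presentation [Ro, §3.1]. The generators are symbols $\langle\alpha\mid Y\rangle$, where $\alpha$ is an automorphism of a finitely generated module $Y$. The relations are multiplicativity in $\alpha$ and in short exact sequences.

Fix $\gamma\in G$ lifting a topological generator of $G/H$. For $X$ the dual of a small module, the Burns–Venjakob characteristic element [B, BV] is
$$\operatorname{char}_G(X)=\langle\delta\mid I(X)\rangle,\qquad I(X)=A\otimes_{\mathcal O[[H]]}X,\qquad \delta(a\otimes x)=a\otimes x-a\gamma^{-1}\otimes\gamma x.$$
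Write $c(D)=\pi_1(\operatorname{char}_G(D^\vee))$. When its terms are defined, the invariant of Lim and Qin is
$$\tau(B)=c\big(\operatorname{Sel}_{\rm str}(B/F_\infty)\big)\;c\big(B(F_\infty)\big)^{-1}\prod_{\ell\in S_1\cup\{p\}}c\big(P_\ell^0(B)\big).$$

**Theorem.** *Suppose there is a number field $L\subset F_\infty$ such that $\operatorname{Gal}(F_\infty/L)$ is pro-$p$ and $\operatorname{Sel}_{\rm str}(B_i/L_{\rm cyc})$ is cofinitely generated over $\mathcal O$ for $i=1,2$.*

**(A)** *For $i=0,1,2$ there is an exact sequence of small modules*
$$0\to\operatorname{Sel}_{\rm str}(B_i/F_\infty)\to\operatorname{Sel}_{\rm Gr}(B_i/F_\infty)\to W(B_i)\to0.$$

**(B)** *We have $\tau(B_0)=\tau(B_1)\,\tau(B_2)$ in $K_1(k[[G]]_{\bar\Sigma})$.*

**(C)** *Suppose also that $S_1=\emptyset$ and that one of the following holds:*

- *(i) $B_i(F_\infty)$ and $B_{i,p}^-(F_{\infty,p})$ are finite for $i=0,1,2$;*
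- *(ii) $\mathcal G(F_\infty)$ acts trivially on $B_i$ for $i=0,1,2$.*

*Then the modules $X_i=\operatorname{Sel}_{\rm Gr}(B_i/F_\infty)^\vee$ satisfy*
$$\pi_1(\operatorname{char}_GX_0)=\pi_1(\operatorname{char}_GX_1)\,\pi_1(\operatorname{char}_GX_2),$$
*and, for every open normal pro-$p$ subgroup $H'$ of $H$,*
$$\operatorname{rank}_{\mathcal O[[H']]}X_0=\operatorname{rank}_{\mathcal O[[H']]}X_1+\operatorname{rank}_{\mathcal O[[H']]}X_2.$$

Parts (A) and (B) contain [LQ, Theorem 4.1]. Part (C) contains [LQ, Corollary 4.2], whose hypothesis (a) implies $S_1=\emptyset$. By (A), the first factor of $\tau(B_i)$ equals $c(\operatorname{Sel}_{\rm Gr}(B_i/F_\infty))\,c(W(B_i))^{-1}$. This gives the second expression for $\tau$ in [LQ]. (The exponent $-1$ is omitted in their display, but is forced by their Proposition 3.8.)

We use two standard facts about a compact $p$-adic Lie group $J$.

- **Lazard** [DDMS, Chapters 7–8]. The ring $\mathcal O[[J]]$ is noetherian, and $J$ has an open subgroup $J_0$ (any open uniform subgroup) such that $k[[J_0]]$ has no zero divisors.
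- **Nakayama** [NSW, 5.2.18]. If $J$ is pro-$p$ and $D$ is a discrete $\mathcal O[[J]]$-module, then $D^\vee$ is finitely generated if and only if $D[\varpi]^J$ is finite.

## 3. An additivity principle

Let $R$ be the Grothendieck group of small modules killed by $\varpi$. For a small module $D$, put
$$\rho(D)=\big[D[\varpi]\big]-\big[D/\varpi\big]\in R.$$

**Lemma 1.** (a) *The function $\rho$ is additive in exact sequences and vanishes on modules killed by a power of $\varpi$.*

(b) *Both $c(D)$ and $\operatorname{rank}_{\mathcal O[[H']]}D^\vee$ are images of $\rho(D)$ under homomorphisms defined on $R$.*

*Proof.* (a) Additivity is the snake lemma. Clearly $\rho(D)=0$ if $\varpi D=0$, and the rest follows by additivity.

(b) For every symbol over $A$ we have
$$\pi_1\langle\alpha\mid Y\rangle=\langle\alpha\mid Y/\varpi\rangle\,\langle\alpha\mid Y[\varpi]\rangle^{-1}.$$
Indeed, the right side respects the relations by the snake lemma, and the two sides agree for projective $Y$. The functor $I$ is exact, since $A$ is flat over $\Lambda$ and $\Lambda$ is flat over $\mathcal O[[H]]$. So for $X=D^\vee$,
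$$c(D)=\langle\delta\mid I(X/\varpi)\rangle\,\langle\delta\mid I(X[\varpi])\rangle^{-1}.$$
This is the image of $\rho(D)$ under the homomorphism $R\to K_1(A/\varpi)$ given by $[Z]\mapsto\langle\delta\mid I(Z^\vee)\rangle$.

Next, reduce a finite free $\mathcal O[[H']]$-resolution of $X$ modulo $\varpi$. The resulting complex has homology $X/\varpi$ and $X[\varpi]$, in degrees $0$ and $1$. Hence $\operatorname{rank}_{\mathcal O[[H']]}X$ is the image of $\rho(D)$ under $[Z]\mapsto\operatorname{rank}_{k[[H']]}Z^\vee$. ∎

It therefore suffices to prove identities in $R$. Call a triple $(x_i)_{i=0,1,2}$ in $R$ *balanced* if $x_0=x_1+x_2$.

If $(h^j)_{j\ge0}$ is an $\mathcal O$-linear $\delta$-functor on Galois modules and $N$ is divisible, multiplication by $\varpi$ gives exact sequences
$$0\to h^{j-1}(N)/\varpi\to h^j(\bar N)\to h^j(N)[\varpi]\to0.\tag{2}$$

**Lemma 2.** *Suppose that the $h^j$ take values in discrete $\Lambda$-modules and vanish for large $j$, and that all $h^j(N_i)$ are small. Then $\sum_j(-1)^j\rho(h^j(N_i))$ is balanced.*

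*Proof.* By (2), the sum equals $\sum_j(-1)^j[h^j(\bar N_i)]$. Apply the long exact sequence of (1). ∎

## 4. The Selmer $\delta$-functor

For any Galois module $N$, with $B=T\otimes N$, use continuous cochains to form
$$C(N)=\operatorname{Cone}\Big(C^\bullet(\mathcal G,B)\to\bigoplus_{\ell\in S}C^\bullet(\mathcal G_\ell,B_\ell^-)\Big)[-1],\qquad E^j(N)=H^j(C(N)).$$
The functor $C$ is exact, so $(E^j)$ is a $\delta$-functor. It vanishes outside $0\le j\le3$, because $\mathcal G$ and the $\mathcal G_\ell$ have $p$-cohomological dimension at most two [NSW, 7.1.8, 8.3.18].

**Lemma 3.** (a) *If $N$ is finite and killed by $\varpi$, then the $E^j(N)$ are finite and $\sum_j(-1)^j\dim_kE^j(N)=0$.*

(b) *If $N$ is divisible, then $E^3(N)=0$.*

*Proof.* (a) Write $\chi=\sum_j(-1)^j\dim_kH^j$, and let $\iota$ be a complex conjugation. The local and global cohomology groups are finite, and Tate's formulas [NSW, 7.3.1, 8.7.4] give
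$$\chi(\mathcal G,B)=-\dim B^{\iota=-1},\qquad\chi(\mathcal G_p,B_p^-)=-\dim B_p^-,\qquad\chi(\mathcal G_\ell,B)=0\quad(\ell\ne p).$$
By (T), $\dim B^{\iota=-1}=\dim N=\dim B_p^-$. So the global and local contributions cancel.

(b) Let $\mu=\mu_{p^\infty}$. Local duality identifies $H^2(\mathcal G_\ell,-)^\vee$ with $\operatorname{Hom}_{\mathcal G_\ell}(-,\mu)$, and the Poitou–Tate sequence begins
$$0\to\operatorname{Hom}_{\mathcal G}(B,\mu)\to\bigoplus_{\ell\in S}\operatorname{Hom}_{\mathcal G_\ell}(B,\mu)\to H^2(\mathcal G,B)^\vee.$$
For finite modules these statements are [NSW, 7.2.6, 8.6.10]. They extend to all our modules by taking inverse limits over finite submodules, which is left exact.

Now $E^3(N)$ is the cokernel of $H^2(\mathcal G,B)\to\bigoplus_\ell H^2(\mathcal G_\ell,B_\ell^-)$. Hence
$$E^3(N)^\vee=\{\phi\in\operatorname{Hom}_{\mathcal G}(T\otimes N,\mu):\ \phi(T^+\otimes N)=0\}.$$
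Such a $\phi$ also kills $\sigma T^+\otimes N$ for every $\sigma\in\mathcal G$. By (T), there are $\sigma$ and $m$ with $T^++\sigma T^+\supset\varpi^mT$. So $\phi$ kills $\varpi^mB$, which is all of $B$. ∎

We pass to extension fields by changing $N$. For $K\subset F_\infty$, let $N_K$ be the Galois module of locally constant functions $\phi:G/\operatorname{Gal}(F_\infty/K)\to N$, with action $(\sigma\phi)(x)=\sigma\phi(\sigma^{-1}x)$. Put
$$E^j(K,N)=E^j(N_K).$$
This is again a $\delta$-functor in $N$. Right translation by $G$ on $N_{F_\infty}$ commutes with $\mathcal G$, and makes $E^j(F_\infty,N)$ a discrete $\Lambda$-module.

For $K=L_{\rm cyc}$ or $K=F_\infty$, Shapiro's lemma turns the long exact sequence of the cone into
$$\cdots\to E^j(K,N)\to H^j(\mathcal G(K),B)\to Q^j(K,B)\to E^{j+1}(K,N)\to\cdots,\tag{3}$$
where the local terms are the finite direct sums
$$Q^j(L_{\rm cyc},B)=\bigoplus_{\ell\in S}\bigoplus_{w\mid\ell}H^j(L_{{\rm cyc},w},B_\ell^-),\qquad Q^j(F_\infty,B)=\bigoplus_{\ell\in S}P_\ell^j(B).$$
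In particular, there is an exact sequence
$$0\to E^0(K,N)\to B(K)\to Q^0(K,B)\to E^1(K,N)\to\operatorname{Sel}_{\rm str}(B/K)\to0.\tag{4}$$
For $K=F_\infty$, both sequences are $\Lambda$-linear.

## 5. Finiteness and vanishing

**Proposition 4.** *Assume the hypothesis of the Theorem, and let $N\in\{N_0,N_1,N_2\}$. Then every $E^j(F_\infty,N)$ is small, and $E^j(F_\infty,N)=0$ for $j\ge2$.*

*Proof.* Put $K=L_{\rm cyc}$.

**Step 1: every $E^j(K,\bar N)$ is finite.** By (1), we may assume that $N$ is $N_1$ or $N_2$. Write $D^j=E^j(K,\bar N)$.

By (4) and the hypothesis, $E^0(K,N)$ and $E^1(K,N)$ are cofinitely generated over $\mathcal O$. So $D^0$ and $D^1$ are finite, by (2). Also $D^3=0$ by (3), because each $K_w$ has degree divisible by $p^\infty$ and hence has $p$-cohomological dimension at most one [NSW, 7.1.8].

It remains to treat $D^2$. Write $k[[\operatorname{Gal}(K/L)]]=k[[z]]$, where $1+z$ is a topological generator of $\operatorname{Gal}(K/L)$. Under right translation, $\bar N_K$ is dual to a free $k[[z]]$-module. So we have an exact sequence $0\to\bar N_L\to\bar N_K\xrightarrow{z}\bar N_K\to0$, which gives
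$$0\to D^{j-1}/z\to E^j(\bar N_L)\to D^j[z]\to0.$$
The module $\bar N_L$ is finite. By Lemma 3(a) and Nakayama's lemma, each $D^j$ is cofinitely generated over the discrete valuation ring $k[[z]]$, and
$$\sum_j(-1)^j\operatorname{corank}D^j=\sum_j(-1)^j\big(\dim D^j[z]-\dim D^j/z\big)=\sum_j(-1)^j\dim E^j(\bar N_L)=0.$$
Thus $D^2$ has corank zero, and so is finite.

**Step 2: smallness.** The group $J=\operatorname{Gal}(F_\infty/K)$ is pro-$p$ and open in $H$. Each term of $C(\bar N_{F_\infty})$ is the module of locally constant functions from $G$ to some discrete group, with $G$ acting by translation. It is therefore $J$-acyclic. The $J$-invariants of this complex form $C(\bar N_K)$. This gives the Hochschild–Serre spectral sequence
$$H^a\big(J,E^b(F_\infty,\bar N)\big)\Longrightarrow E^{a+b}(K,\bar N).$$

Suppose inductively that $E^b(F_\infty,\bar N)$ is small for all $b<j$. Then all terms in the rows $b<j$ are finite, since $k[[J]]$ is noetherian. The differentials leaving position $(0,j)$ land in those rows, and the abutment is finite by Step 1. So $E^j(F_\infty,\bar N)^J$ is finite, and $E^j(F_\infty,\bar N)$ is small by Nakayama's lemma. By (2) and Nakayama's lemma again, every $E^j(F_\infty,N)$ is small.

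**Step 3: vanishing.** The module $M=N_{F_\infty}$ is divisible, so $E^3(M)=0$ by Lemma 3(b). Let $y\in E^2(M)^\vee$. We show that $y=0$. Here $\Lambda$ acts on duals from the right, by $(y\lambda)(e)=y(\lambda e)$.

Choose an open subgroup $G_0\subset G$ such that $k[[G_0]]$ has no zero divisors, and choose $g\in G_0\setminus H$. By Step 2, $E^2(M)^\vee$ is a noetherian $\mathcal O[[H\cap G_0]]$-module. So some $yg^n$ lies in the submodule generated by $y,yg,\dots,yg^{n-1}$. That is, $ys=0$ for an element
$$s=g^n-\sum_{m<n}g^ma_m,\qquad a_m\in\mathcal O[[H\cap G_0]].$$
The image of $s$ in $k[[G/H]]$ is a monic polynomial in a group element of infinite order. Hence $s$ is nonzero in $k[[G_0]]$.

The dual of $\bar M$ is free over $k[[G_0]]$. So $s$ is injective on this dual, and hence surjective on $\bar M$. Apply the snake lemma to the action of $s$ on
$$0\to\bar M\to M\xrightarrow{\varpi}M\to0.$$
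It shows that $M[s]$ is divisible. It also shows that $\varpi$ is injective on the torsion module $M/sM$, so $sM=M$.

Thus $0\to M[s]\to M\xrightarrow{s}M\to0$ is an exact sequence of Galois modules. By Lemma 3(b), it yields an exact sequence
$$E^2(M)\xrightarrow{\ s\ }E^2(M)\to E^3(M[s])=0.$$
Since $y$ vanishes on $sE^2(M)=E^2(M)$, we have $y=0$. ∎

## 6. Proof of the Theorem

**(A)** Let $B=B_i$. By (4) and Proposition 4, $\operatorname{Sel}_{\rm str}(B/F_\infty)$ is small. Since $E^2(F_\infty,N_i)=0$, the map
$$H^1(\mathcal G(F_\infty),B)\to\bigoplus_{\ell\in S}P_\ell^1(B)$$
in (3) is surjective. Its kernel is $\operatorname{Sel}_{\rm str}(B/F_\infty)$. By inflation–restriction, the preimage of $W(B)$ is $\operatorname{Sel}_{\rm Gr}(B/F_\infty)$. This gives the exact sequence.

Let $u$ be a topological generator of $U$, and put $Z=B_p^-(F_{\infty,p}^{\rm ur})$. Evaluating cocycles at $u$ gives an injection
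$$H^1(U,Z)\hookrightarrow Z/(u-1)Z.\tag{5}$$
So $H^1(U,Z)$ is cofinitely generated over $\mathcal O$. Hence $W(B)$ is small, and so is $\operatorname{Sel}_{\rm Gr}(B/F_\infty)$.

**(B)** Apply Lemma 2 to $E^j(F_\infty,-)$. By Proposition 4, it shows that $\rho(E^1(F_\infty,N_i))-\rho(E^0(F_\infty,N_i))$ is balanced. By (4), this element equals
$$\rho\big(\operatorname{Sel}_{\rm str}(B_i/F_\infty)\big)-\rho\big(B_i(F_\infty)\big)+\sum_{\ell\in S}\rho\big(P_\ell^0(B_i)\big).\tag{6}$$

It remains to remove the primes $\ell\notin S_1\cup\{p\}$. For such an $\ell$ we have $\dim G_\ell\ge2$, so the image of inertia in $G$ has positive dimension. A Sylow pro-$p$ subgroup of the inertia group in $\mathcal G_\ell$ is isomorphic to $\mathbb Z_p$. It has infinite image in $G$, so it injects into $G$. Hence $\overline{\mathbb Q}_\ell/F_{\infty,\ell}^{\rm ur}$ has degree prime to $p$, as does $F_{\infty,\ell}^{\rm ur}/F_{\infty,\ell}$.

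The functor $N\mapsto P_\ell^0(T\otimes N)$ is therefore exact. Viewing it as a $\delta$-functor concentrated in degree zero, Lemma 2 shows that $\rho(P_\ell^0(B_i))$ is balanced on its own. Subtract these terms from (6) and apply Lemma 1(b). The result is $\tau(B_0)=\tau(B_1)\tau(B_2)$.

**(C)** By Lemma 1(b), it suffices to show that $\rho(\operatorname{Sel}_{\rm Gr}(B_i/F_\infty))$ is balanced. Since $S_1=\emptyset$, part (A) and the proof of (B) reduce this to showing that each of
$$\rho\big(B_i(F_\infty)\big),\qquad\rho\big(P_p^0(B_i)\big),\qquad\rho\big(W(B_i)\big)$$
is balanced.

In case (i), the endomorphism $u-1$ of $Z$ has finite kernel $B_{i,p}^-(F_{\infty,p})$. As $Z$ is cofinitely generated over $\mathcal O$, its cokernel is finite too. By (5) and the hypothesis, all three modules are killed by a power of $\varpi$. So all three terms vanish, by Lemma 1(a).

In case (ii), the modules $B_i(F_\infty)=B_i$ and $P_p^0(B_i)=\operatorname{Coind}_{G_p}^GB_{i,p}^-$ are divisible. The first two terms are therefore
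$$[T\otimes\bar N_i]\qquad\text{and}\qquad\big[\operatorname{Coind}_{G_p}^G\big((T/T^+)\otimes\bar N_i\big)\big],$$
which are balanced by (1). Finally, $W(B_i)=\operatorname{Coind}_{G_p}^G\operatorname{Hom}(U,B_{i,p}^-)$. The group $U$ embeds in $\operatorname{Gal}(\mathbb Q_p^{\rm ur}/\mathbb Q_p)=\widehat{\mathbb Z}$. So $G_p$ acts trivially on $U$ by conjugation, and the pro-$p$ part of $U$ is $0$ or $\mathbb Z_p$. Accordingly, either $W(B_i)=0$ for all $i$, or $W(B_i)\cong P_p^0(B_i)$ for all $i$. In both cases the third term is balanced. ∎

**Remark.** The assumption that $G$ has no element of order $p$ is used only to define $c$ and the ranks, and in Lemma 1(b). Part (A) and the identities in $R$ hold without it.
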